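\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\mod{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\tridim}{\operatorname{tri.dim}}
\newcommand{\Xtridim}[1]{#1\mbox{-}\tridim}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
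\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rZ}{\mathrm{Z}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Direct proofs of bounds for relative dimensions]{Direct proofs of upper bounds for\\
dimensions with respect to subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara, Araya, Iyama, Takahashi and Yoshiwaki proved that the dimension of the bounded derived category of an abelian category with respect to a contravariantly finite generating subcategory $\cX$ is at most the global dimension of $\mod\cX$.
We prove this by one induction on mapping cones, with no adjoint functor and no passage through the derived category of $\mod\cX$.
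The same cones give a short proof of their second main theorem, on resolving subcategories.
\end{abstract}
\maketitle

\section{Introduction}

Following Bondal and Van den Bergh \cite{BV}, Rouquier \cite{R} attached to a triangulated category $\cT$ a dimension $\tridim\cT$, which counts the cones required to reach all objects from one generator.
Starting from a prescribed subcategory $\cX$ instead leads to the levels of \cite{ABIM} and to the relative dimension $\Xtridim{\cX}\cT$ of Aihara, Araya, Iyama, Takahashi and Yoshiwaki \cite{AAITY}.
The purpose of this paper is to simplify the proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AAITY}}]\label{main}
If an abelian category $\cA$ is generated by a contravariantly finite subcategory $\cX$, then
\[
\Xtridim{\cX}\Db(\cA)\le\gldim(\mod\cX).
\]
\end{theorem}

\noindent
The earlier proofs known to us have two stages.
The first shows that $\Db(\mod\cX)$ is built from projective objects with at most $\gldim(\mod\cX)$ cones.
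This can be done with Cartan-Eilenberg resolutions (\cite[Lemma 2.5]{KK}, \cite[Proposition 3.2]{AT}) or with Adams resolutions (\cite[Proposition 4.7]{C}).
The second stage transfers the bound to $\Db(\cA)$.
For this, \cite[Theorem 3.4]{AAITY} constructs a left adjoint $\mod\cX\to\cA$ of the restricted Yoneda functor, and proves that the counit is invertible and that the left adjoint is exact.
For $\cX=\add G$, Krause and Kussin \cite[Section 3]{KK} construct instead a right adjoint between homotopy categories.

Our proof has no second stage.
We stay with complexes $M$ over $\cA$ and keep track of the functors $\rH^i\Hom_\cA(-,M)|_\cX$.
One mapping cone replaces all these functors by their syzygies, and once they vanish the complex is acyclic.
The functors are not invariant under quasi-isomorphisms, but this does no harm, since the induction runs over complexes rather than over objects of $\Db(\cA)$.
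The tools are Yoneda's lemma and the long exact sequence of a cone.

The inductive step is not new.
It is the step of an Adams resolution, as in Christensen \cite{C}, and for projective modules it gives the level bounds of \cite[Theorem 5.5]{ABIM} and \cite[Theorem B]{N}; see also \cite{B,O} for related ideas.
Testing complexes with $\Hom_\cA(\cX,-)$ is also standard in relative homological algebra; see for instance \cite{Ch}.
Our contribution is the observation that these two devices together prove Theorem \ref{main} outright, by an argument as short as the one for projective objects.

The same cone also yields the second main theorem of \cite{AAITY}.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{AAITY}}]\label{main2}
Suppose that an abelian category $\cA$ has enough projective objects, and let $d\ge0$.
Every subcategory $\cX$ that contains all $d$-th syzygies satisfies
\[
\Xtridim{\cX}\Db(\cA)\le\max\{1,d\}.
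\]
\end{theorem}

\noindent
In \cite{AAITY} the subcategory $\cX$ is assumed to be resolving, which our proof does not need.
Asadollahi and Hafezi \cite[Section 3]{AH} state the corresponding bound for $\tridim\Db(\cA)$ when $d\ge2$ and the $d$-th syzygies have an additive generator.
Both papers use resolutions of Cartan-Eilenberg type, and Nason \cite[Theorem A]{N} treats flat and Gorenstein levels by following the homology along an Adams resolution.
We follow the boundaries instead: the boundaries of our cone are the cycles of the given complex.

Section \ref{sec:prelim} fixes notation and describes the cone.
Theorem \ref{main} is proved in Section \ref{sec:functor}.
Section \ref{sec:resolving}, which is independent of Section \ref{sec:functor}, proves Theorem \ref{main2} and its version for a single complex.
Two known consequences are deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

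Here we collect the definitions and the one construction that we need.
Subcategories are always full.

\begin{notation}
The letter $\cA$ stands for an abelian category, and $\proj\cA$ for its subcategory of projective objects.
We write $\add\cX$ for the category of direct summands of finite direct sums of objects of $\cX$.
The cycles, boundaries and cohomology of a complex $(M,\partial)$ are $\rZ^iM$, $\rB^iM$ and $\rH^iM$.
We view $\Db(\cA)$ as the derived category of complexes with bounded cohomology; each of its objects is isomorphic to a bounded complex.
\end{notation}

\begin{definition}[{\cite[Section 2]{AAITY}}]
For subcategories $\cX,\cY$ of a triangulated category $\cT$, an object $M$ lies in $\cX*\cY$ if there is a triangle $X\to M\to Y\to X[1]$ with $X\in\cX$ and $Y\in\cY$.
Put
\[
\gen{\cX}{}=\add\{X[i]\mid X\in\cX,\ i\in\mathbb{Z}\},\qquad
\gen{\cX}{n}=\add(\underbrace{\gen{\cX}{}*\cdots*\gen{\cX}{}}_{n}),
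\]
and $\gen{\cX}{0}=0$.
Then $\Xtridim{\cX}\cT=\inf\{n\ge0\mid\cT=\gen{\cX}{n+1}\}$.
The infimum of $\Xtridim{(\add G)}\cT$ over all $G\in\cT$ is $\tridim\cT$.
\end{definition}

One has $\gen{\cX}{}*\gen{\cX}{n-1}\subseteq\gen{\cX}{n}$ for $n\ge1$, because a triangle $X\to M\to Y\to X[1]$ remains a triangle when the same direct summand is added to $M$ and to $Y$.

\begin{construction}\label{cone}
Let $\cX$ be a subcategory of $\cA$ and $M$ a complex with bounded cohomology.
Suppose given morphisms $f^i:X^i\to\rZ^iM$, where the objects $X^i$ lie in $\add\cX$ and almost all of them are zero.
They form a chain map $f:X\to M$, where $X=\bigoplus_iX^i[-i]$ has zero differential.
Its mapping cone $N$ is given by
\[
N^i=M^i\oplus X^{i+1},\qquad
\partial_N^i=\begin{bmatrix}\partial_M^i&f^{i+1}\\0&0\end{bmatrix}.
\]
As $X\in\gen{\cX}{}$, the triangle $X\to M\to N\to X[1]$ in $\Db(\cA)$ shows that
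\begin{equation}\label{step}
N\in\gen{\cX}{n-1}\ \Longrightarrow\ M\in\gen{\cX}{n}.
\end{equation}
\end{construction}

\section{Functor categories}\label{sec:functor}

This section contains the proof of Theorem \ref{main}.
We first recall the terms in its statement, where $\cX$ is understood to be an additive subcategory of $\cA$.

The subcategory $\cX$ \emph{generates} $\cA$ if every object of $\cA$ is a quotient of an object of $\cX$.
It is \emph{contravariantly finite} if every $A\in\cA$ has an \emph{approximation}, that is, a morphism $X\to A$ with $X\in\cX$ through which all morphisms from objects of $\cX$ to $A$ factor.

An \emph{$\cX$-module} is a contravariant additive functor from $\cX$ to abelian groups; exactness is tested objectwise.
For $A\in\cA$ put $h_A=\Hom_\cA(-,A)|_\cX$.
The category $\mod\cX$ consists of the cokernels of morphisms $h_{X_1}\to h_{X_0}$ with $X_0,X_1\in\cX$.
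By an \emph{$n$-term resolution} of an $\cX$-module $F$ we mean an exact sequence
\[
0\to h_{X_{n-1}}\to\cdots\to h_{X_0}\to F\to0\qquad(X_j\in\add\cX);
\]
for $n=0$ this says that $F=0$.
When $\cX$ is contravariantly finite, $\mod\cX$ is abelian with objectwise kernels and cokernels \cite{A}.
Its projective objects are the direct summands of representable functors, that is, the $h_X$ with $X\in\add\cX$, as idempotents split in $\cA$.
Thus $\gldim(\mod\cX)\le d$ means that every $F\in\mod\cX$ has a $(d+1)$-term resolution.

For a complex $M$ over $\cA$, let $\rH^i_\cX M$ be the $i$-th cohomology of the complex $h_M$ of $\cX$-modules.
Since $\Hom$ is left exact,
\[
\rH^i_\cX M=\Coker(h_{M^{i-1}}\to h_{\rZ^iM}).
\]
For $X\in\add\cX$, every morphism $h_X\to\rH^i_\cX M$ is induced by a morphism $X\to\rZ^iM$.
Indeed, for $X\in\cX$ this is Yoneda's lemma, and the property passes to direct summands.

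\begin{proposition}\label{key}
Assume that $\cX$ generates $\cA$.
Let $M$ be a bounded complex over $\cA$ and $n\ge0$.
If every $\rH^i_\cX M$ has an $n$-term resolution, then $M\in\gen{\cX}{n}$ in $\Db(\cA)$.
\end{proposition}

\begin{proof}
We argue by induction on $n$.

Let $n=0$.
For each $i$, take an epimorphism $X\to\rZ^iM$ with $X\in\cX$.
Since $(\rH^i_\cX M)(X)=0$, it factors through $M^{i-1}\to\rZ^iM$, which is therefore an epimorphism.
So $M$ is acyclic, and it is zero in $\Db(\cA)$.

Let $n>0$.
Choose an $n$-term resolution of each $\rH^i_\cX M$, taking the zero resolution when $M^i=0$.
Its last map $\varepsilon^i:h_{X^i}\to\rH^i_\cX M$ is induced by a morphism $f^i:X^i\to\rZ^iM$.
Let $N$ be the bounded complex given by Construction \ref{cone}.
Then $h_N$ is the mapping cone of $h_f$, so there is a long exact sequence
\[
\cdots\to h_{X^i}\xrightarrow{\varepsilon^i}\rH^i_\cX M\to\rH^i_\cX N\to
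h_{X^{i+1}}\xrightarrow{\varepsilon^{i+1}}\rH^{i+1}_\cX M\to\cdots.
\]
As $\varepsilon^i$ is surjective, $\rH^i_\cX N\cong\Ker\varepsilon^{i+1}$, and this has an $(n-1)$-term resolution.
Hence $N\in\gen{\cX}{n-1}$ by induction, and $M\in\gen{\cX}{n}$ by \eqref{step}.
\end{proof}

It remains to see that the functors $\rH^i_\cX M$ lie in $\mod\cX$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $d=\gldim(\mod\cX)$ is finite, and let $M$ be a bounded complex.
For each $i$, choose approximations
\[
X_0\to\rZ^iM\qquad\text{and}\qquad X_1\to X_0\times_{\rZ^iM}M^{i-1}.
\]
The first induces a surjection $h_{X_0}\to\rH^i_\cX M$.
For $T\in\cX$, a morphism $T\to X_0$ lies in its kernel exactly when it factors through the pullback, that is, through $X_1$.
Thus $h_{X_1}\to h_{X_0}\to\rH^i_\cX M\to0$ is exact.
So $\rH^i_\cX M$ lies in $\mod\cX$ and has a $(d+1)$-term resolution.
Proposition \ref{key} gives $M\in\gen{\cX}{d+1}$.
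\end{proof}

\section{Resolving subcategories}\label{sec:resolving}

We now apply Construction \ref{cone} to complexes of projective objects.
In this section $\cA$ has enough projective objects.

An \emph{$n$-th syzygy} of $A\in\cA$ is any object $K$ that fits into an exact sequence $0\to K\to P_{n-1}\to\cdots\to P_0\to A\to0$ with all $P_j$ projective.
The $0$-th syzygy of $A$ is $A$, and a \emph{syzygy} is a first syzygy.
If $P$ is a complex of projective objects, then $\rB^iP$ is a syzygy of $P^i/\rB^iP$, and $\rZ^iP$ is a syzygy of $\rB^{i+1}P$.

The case $n=0$ of the next proposition is the argument of Han \cite{H}, in the form given in \cite[Proposition 2.6]{AAITY}.

\begin{proposition}\label{key2}
Let $P$ be a right bounded complex of projective objects with bounded cohomology, and let $n\ge0$.
If a subcategory $\cX$ contains $\proj\cA$ and all $n$-th and $(n+1)$-th syzygies of the objects $\rB^iP$, then $P\in\gen{\cX}{n+2}$.
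\end{proposition}

\begin{proof}
Let $n=0$, so that all $\rB^iP$ and $\rZ^iP$ lie in $\cX$.
For $a\ll0$, the complex $P$ is quasi-isomorphic to the bounded complex
\[
0\to\rB^aP\to P^a\to P^{a+1}\to\cdots.
\]
The cycles of the latter form the subcomplex $\bigoplus_{i\ge a}\rZ^iP[-i]$, and the quotient is $\bigoplus_{i\ge a}\rB^iP[1-i]$.
Hence $P\in\gen{\cX}{2}$.

Let $n>0$.
If $\rH^iP\ne0$, choose an epimorphism $f^i:X^i\to\rZ^iP$ with $X^i$ projective; otherwise put $X^i=0$.
Construction \ref{cone} gives a right bounded complex $N$ of projective objects with bounded cohomology, and the formula for $\partial_N$ shows that
\[
\rB^iN=\rB^iP+\Image f^i=\rZ^iP.
\]
This is a syzygy of $\rB^{i+1}P$, so $N$ satisfies the hypothesis with $n-1$ in place of $n$.
By induction $N\in\gen{\cX}{n+1}$, and $P\in\gen{\cX}{n+2}$ by \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $d=0$, then $\cX=\cA$ contains all first syzygies, so we may assume $d\ge1$.
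Projective objects are $d$-th syzygies of $0$, hence lie in $\cX$.
Any object of $\Db(\cA)$ is isomorphic to a right bounded complex $P$ of projective objects.
A $(d-1)$-th syzygy of $\rB^iP$ is a $d$-th syzygy of $P^i/\rB^iP$.
So Proposition \ref{key2} applies with $n=d-1$, and $P\in\gen{\cX}{d+1}$.
\end{proof}

A subcategory of $\cA$ is \emph{resolving} if it contains $\proj\cA$ and is closed under direct summands, extensions and kernels of epimorphisms.
These conditions are needed only for the version of Theorem \ref{main2} for a single complex.

\begin{theorem}[{\cite[Theorem 4.1]{AAITY}}]
Let $\cF$ be a resolving subcategory of $\cA$, let $M\in\Db(\cA)$, and let $d\ge0$.
If each $\rH^iM$ has a $d$-th syzygy in $\cF$, then $M\in\gen{\cF}{\max\{2,d+1\}}$.
\end{theorem}

\begin{proof}
As $\cF$ is closed under syzygies, we may assume $d\ge1$.
Let $\cG$ be the class of objects having a $d$-th syzygy in $\cF$.
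By Schanuel's lemma, all $d$-th syzygies of such an object lie in $\cF$.
The class $\cG$ is closed under syzygies because $\cF$ is, and under extensions by the horseshoe lemma.

Replace $M$ by a right bounded complex $P$ of projective objects, and put $C^i=P^i/\rB^iP$; this is zero for $i\gg0$.
If $C^{i+1}\in\cG$, then its syzygy $\rB^{i+1}P$ lies in $\cG$, and the exact sequence
\[
0\to\rH^iP\to C^i\to\rB^{i+1}P\to0
\]
gives $C^i\in\cG$.
Thus all $C^i$ and $\rB^iP$ lie in $\cG$, and Proposition \ref{key2} applies to $\cF$ with $n=d-1$.
\end{proof}

\section{Applications}\label{sec:app}

We finish with the two consequences that accompany Theorem \ref{main} in the introduction of \cite{AAITY}.
The first goes back to Rouquier and to Krause and Kussin; see \cite[Section 3]{KK}.

\begin{corollary}
Let $\Lambda$ be a module-finite algebra over a commutative noetherian ring $R$, and let $G\in\mod\Lambda$ be a generator.
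Then $\tridim\Db(\mod\Lambda)\le\gldim\End_\Lambda(G)$.
\end{corollary}

\begin{proof}
For $A\in\mod\Lambda$, a finite set of generators of the $R$-module $\Hom_\Lambda(G,A)$ defines an approximation $G^{\oplus r}\to A$.
So $\add G$ is contravariantly finite.
Evaluation at $G$ identifies $\mod(\add G)$ with $\mod\End_\Lambda(G)$, and Theorem \ref{main} applies.
\end{proof}

For cotilting modules the second consequence is \cite[Theorem 5.3]{AAITY}, and Yoshiwaki \cite{Y} showed that equality then holds if $d\ge1$.

\begin{corollary}
Let $T$ be a module of finite injective dimension $d$ over a noetherian ring $\Lambda$, and put $\cX_T=\{X\in\mod\Lambda\mid\Ext^{>0}_\Lambda(X,T)=0\}$.
Then $\Xtridim{\cX_T}\Db(\mod\Lambda)\le\max\{1,d\}$.
\end{corollary}

\begin{proof}
If $K$ is a $d$-th syzygy of $A$, then $\Ext^i_\Lambda(K,T)\cong\Ext^{i+d}_\Lambda(A,T)=0$ for $i>0$.
Hence Theorem \ref{main2} applies to $\cX_T$.
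\end{proof}

\end{document}
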